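# Time–space harmonic polynomials from the tower property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solé and Utzet proved that the complete Bell polynomials, evaluated at a centered Lévy process and its negated cumulants, are martingales. We prove this as follows. The Doob martingale $E[X_T^n\mid\mathcal F_t]$ is a polynomial in its horizon $T$, and its value at $T=0$ is the Solé–Utzet process. The proof uses no stochastic calculus, exponential martingale or formal power series, and no binomial identity or recurrence for Bell polynomials.

## 1. The theorem

Fix $n\ge1$. Let $X$ be a centered real Lévy process with $E|X_t|^n<\infty$ for all $t$. Let $(\mathcal F_t)$ be its natural filtration, or any filtration to which $X$ is adapted and for which $X_T-X_t$ is independent of $\mathcal F_t$ whenever $t\le T$.

The Gaussian variance $\sigma^2$ and the Lévy measure $\nu$ are defined by the Lévy–Khintchine formula:
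$$
Ee^{iuX_h}=e^{h\psi(u)},\qquad 
\psi(u)=-\tfrac12\sigma^2u^2+\int(e^{iuy}-1-iuy)\,\nu(dy).
$$
Put $m_j=\int y^j\,\nu(dy)$ and
$$
c_2=\sigma^2+m_2,\qquad c_j=m_j\quad(3\le j\le n).
$$
The statement of the theorem presupposes the standard fact that these integrals converge absolutely. The appendix recalls its short proof.

The complete Bell polynomial is
$$
\Gamma_n(x_1,\dots,x_n)
=\frac{d^n}{dz^n}\Big|_{z=0}\exp\Big(\sum_{j=1}^n x_j\frac{z^j}{j!}\Big).
\tag{1}
$$
It is the polynomial of [8, §2] that expresses moments in terms of cumulants. It is monic of degree $n$ in $x_1$.

**Theorem.** *The process*
$$
M_t^{(n)}=\Gamma_n(X_t,-c_2t,\dots,-c_nt),\qquad t\ge0,
$$
*is a martingale.*

This is Theorem 1 of Solé and Utzet [8], except that they assume moments of all orders.

## 2. Earlier proofs and what is new

**Stochastic calculus.** Solé and Utzet [8] apply Itô's formula with jumps. Using derivative and shift identities for $\Gamma_n$, they write $M^{(n)}$ as a sum of stochastic integrals against Teugels martingales, and then check square integrability.

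**Appell polynomials.** The simplest proofs I know in the literature are the two given by Anshelevich [1, §2.4], which predate [8] and are stated in terms of cumulants.

- The first factors the exponential martingale $\exp(zX_t-t\log Ee^{zX_1})$ into a past part and an increment part, conditions, and reads off coefficients. Without exponential moments, this is a computation with formal power series whose coefficients are random variables.
- The second expands the Appell polynomial of $X_s+(X_t-X_s)$ by the binomial identity for independent summands. It then uses the fact that Appell polynomials of positive degree have mean zero.

One can avoid formal series by differentiating the martingale $e^{iuX_t-t\psi(u)}$ under the conditional expectation. See Rösler and Voit [5] for a Fourier treatment of the analogous martingales for generalized convolutions.

**Umbral calculus.** Di Nardo and Oliva [3, §3] represent the polynomials as moments of $x$ plus a symbolic Lévy process at time $-t$. They verify harmonicity by a double binomial expansion and the addition law for these symbols. The interpretation as moments at negative time, which also appears below, is theirs.

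Two related facts are also known. Fukasawa and Matsushita [4] express conditional moments, at a fixed horizon, as Bell polynomials in conditional cumulants. In the theory of polynomial processes [2], the transition semigroup acts on polynomials as a matrix exponential.

**What is new.** The contribution is the proof. We treat the horizon $T$ in the tower property as a polynomial variable and set it equal to $0$, outside the range where it has a probabilistic meaning. The martingale property is then inherited from Doob's martingale, and no cancellation has to be checked. Extending a polynomial identity beyond its original range is an old device, but I have not found this proof of the theorem in the literature.

## 3. Proof of the theorem

Define the polynomial
$$
p_n(x,h)=\Gamma_n(x,c_2h,\dots,c_nh),
$$
so that $M^{(n)}_t=p_n(X_t,-t)$.

**Step 1: the classical moment formula.** We have
$$
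E(x+X_h)^n=p_n(x,h)\qquad(x\in\mathbb R,\ h\ge0).
\tag{2}
$$
To see this, let $D=-i\,d/du$ and apply $D^n$ at $u=0$ to
$$
Ee^{iu(x+X_h)}=e^{g(u)},\qquad g(u)=iux+h\psi(u).
$$
The finite moments of $X_h$ and $\nu$ allow differentiation under the integral signs. The left side gives $E(x+X_h)^n$. On the right, $g(0)=0$, $Dg(0)=x$, and $D^jg(0)=c_jh$ for $2\le j\le n$. By the chain rule, $D^ne^g(0)$ depends only on these values. So we may replace $g$ by its Taylor polynomial of order $n$, and (1) with $z=iu$ gives $p_n(x,h)$.

**Step 2: set the horizon to zero.** For $r\le T$, the increment $X_T-X_r$ is independent of $\mathcal F_r$ and has the law of $X_{T-r}$. Hence (2) gives
$$
E[X_T^n\mid\mathcal F_r]=p_n(X_r,T-r).
\tag{3}
$$
Fix $0\le s\le t$ and $A\in\mathcal F_s$. Using (3) with $r=t$ and with $r=s$, we get
$$
E[\mathbf 1_A\,p_n(X_t,T-t)]
=E[\mathbf 1_A\,X_T^n]
=E[\mathbf 1_A\,p_n(X_s,T-s)]
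\qquad\text{for all }T\ge t.
$$
Since $p_n$ has degree $n$ in $x$, both outer integrands are polynomials in $T$ with integrable coefficients. The two outer expectations are therefore polynomials in $T$. They agree on $[t,\infty)$, so they agree at $T=0$:
$$
E[\mathbf 1_A\,M_t^{(n)}]=E[\mathbf 1_A\,M_s^{(n)}].
$$
As $M^{(n)}$ is adapted and integrable, it is a martingale. ∎

**Example.** For $n=3$, formula (3) reads
$$
E[X_T^3\mid\mathcal F_t]
=\big(X_t^3-3c_2tX_t-c_3t\big)+T\,(3c_2X_t+c_3).
$$
The constant term in $T$ is $M^{(3)}_t$.

## 4. In what sense the proof is simpler

Anshelevich's proofs are also short once their algebraic background is in place, so the relevant comparison is of what each proof needs.

Step 1 is a shared cost. His proofs, like the umbral one, use the moment–cumulant relation in every order up to $n$. To reach the statement in terms of $\sigma^2$ and $\nu$, they also need the same differentiation of the Lévy–Khintchine formula. Beyond that step and independence of increments, the requirements are as follows.

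| Proof | Further ingredients |
|---|---|
| Generating function [1] | Formal series with random coefficients, the addition law for their exponentials, and coefficientwise conditioning of a product |
| Appell expansion [1] | The binomial identity for Appell polynomials, their mean-zero property, and termwise conditioning |
| Fourier | The complex exponential martingale, and $n$ differentiations under a conditional expectation |
| Umbral [3] | Symbolic processes at negative time, their addition law, and rearrangement of a double sum |
| Section 3 | Two polynomials that agree on a half-line are equal |

Each of the first four arguments passes from $+t$ to $-t$ through some form of the identity $e^{a+b}=e^ae^b$. Step 2 does not need it. All it uses about $p_n$, besides (3), is that $p_n$ is a polynomial whose terms are integrable when evaluated along $X$. It treats one degree at a time and never mentions $M^{(k)}$ for $k<n$.

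The Itô proof in [8] also yields a stochastic integral representation of $M^{(n)}$. That representation is not part of the theorem, and we do not derive it.

## 5. Complements

Nothing in this section is needed for the theorem. The results are known, and are included to show that the simpler proof loses no generality.

### 5.1. The moment assumption is optimal

Since $M_t^{(n)}$ is a monic polynomial of degree $n$ in $X_t$, it is integrable only if $E|X_t|^n<\infty$. Thus $k$ finite moments give the martingales of all degrees up to $k$, whereas [8, Remark 3] asserts this up to degree $\lfloor k/2\rfloor+1$. The larger range is also noted in [3].

### 5.2. Nonstationary increments

The same argument gives the extension to additive processes proved in [9].

**Proposition.** *Let $X$ have independent increments, with $X_0=0$ and $E|X_t|^n<\infty$ for all $t$. Let $\kappa_j(t)=D^j\log Ee^{iuX_t}\big|_{u=0}$ be the cumulants of $X_t$. Then*
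$$
\Gamma_n\big(X_t-\kappa_1(t),-\kappa_2(t),\dots,-\kappa_n(t)\big)
$$
*is a martingale in the natural filtration.*

*Proof.* Fix $s\le t$ and $A\in\mathcal F_s$. On an enlarged probability space, let $Y_k$, for $k\ge1$, be $X_t$ plus $k-1$ copies of $X_t$ that are independent of each other and of $X$.

For $r\le t$, the variable $Y_k-X_r$ is independent of $\mathcal F_r$. Its cumulants are $k\kappa_j(t)-\kappa_j(r)$, because cumulants add over independent summands. The chain-rule computation of Step 1 therefore gives
$$
E[Y_k^n\mid\mathcal F_r]
=\Gamma_n\big(X_r+k\kappa_1(t)-\kappa_1(r),\ k\kappa_2(t)-\kappa_2(r),\ \dots,\ k\kappa_n(t)-\kappa_n(r)\big).
$$
Integrate the right side over $A$, for $r=s$ and for $r=t$. The results are two polynomials in $k$ that agree at every positive integer. They therefore agree at $k=0$, which is the claim. ∎

### 5.3. The corollary of Solé and Utzet

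Let $X$ again be a centered Lévy process, now with moments of all orders. Put $p_0=1$ and $Q_n(x,t)=p_n(x,-t)$. A polynomial $R(x,t)$ is *time–space harmonic* if $R(X_t,t)$ is a martingale, so the theorem says that each $Q_n$ is time–space harmonic. The other assertions of [8, Corollary 2] are the following; the third goes back to Sengupta [7].

**Corollary.**

1. $Q_n(x,t)=\sum_{j=0}^n\binom nj Q_{n-j}(0,t)\,x^j$.
2. $Q_{n+1}(x,t)=xQ_n(x,t)-t\sum_{j=1}^n\binom nj c_{j+1}Q_{n-j}(x,t)$.
3. *If $c_2>0$, then $Q_0,Q_1,\dots$ span the time–space harmonic polynomials.*

*Proof.* For the first assertion, expand $(x+X_h)^n$ in (2). The resulting polynomial identity holds for $h\ge0$, hence for $h=-t$.

For the second, apply Leibniz's rule at $u=0$ to $D^{n+1}e^g=D^n(e^g\,Dg)$, with $g(u)=iux-t\psi(u)$.

For the third, let $R$ be time–space harmonic. Since $Q_n(x,0)=x^n$, we may subtract a linear combination of the $Q_n$ and assume $R(x,0)\equiv0$. Suppose $R\ne0$, and let $a(t)x^k$ be its leading term in $x$.

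For $0<s<t$, the martingale property shows that the polynomials $x\mapsto R(x,s)$ and $x\mapsto ER(x+X_{t-s},t)$ agree on the support of $X_s$. This support is infinite: for every $N$, the variable $X_s$ is a sum of $N$ independent, identically distributed, nonconstant variables, so its support has at least $N+1$ points. The two polynomials are therefore equal, and comparing coefficients of $x^k$ gives $a(s)=a(t)$. Hence the polynomial $a$ is constant and equals $a(0)=0$, a contradiction. ∎

## Appendix: the constants in the statement are finite

This is the standard argument; compare [6, Theorem 25.3]. Every Lévy measure satisfies $\int\min(1,y^2)\,\nu(dy)<\infty$. It is therefore enough to show that $\int_{|y|>1}|y|^n\,\nu(dy)<\infty$, and we may assume $\lambda=\nu(\{|y|>1\})>0$.

Split the Lévy–Khintchine exponent, in its general truncated form, at $|y|=1$. This shows that $X_1$ has the law of $Y+J_1+\dots+J_N$, where all the variables are independent, $N$ is Poisson with mean $\lambda$, and each $J_i$ has law $\lambda^{-1}\nu|_{\{|y|>1\}}$. Restricting to the event $\{N=1\}$ gives $E|Y+J_1|^n<\infty$. By Fubini's theorem, $E|b+J_1|^n<\infty$ for some real $b$. Hence $E|J_1|^n<\infty$, as required.

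In particular $\int_{|y|>1}|y|\,\nu(dy)<\infty$, so the truncation can be absorbed into the drift. The drift then equals $EX_1=0$, which gives the form of $\psi$ in Section 1.

Finally, the first $u$-derivative of the integrand in $\psi$ is bounded by $\min(|u|y^2,2|y|)$, and the $j$-th is bounded by $|y|^j$ for $2\le j\le n$. These bounds justify the differentiation of $\psi$ in Step 1.

## References

1. M. Anshelevich, *Appell polynomials and their relatives*, Int. Math. Res. Not. (2004), 3469–3531. arXiv:math/0311043.
2. C. Cuchiero, M. Keller-Ressel and J. Teichmann, *Polynomial processes and their applications to mathematical finance*, Finance Stoch. 16 (2012), 711–740. arXiv:0812.4740.
3. E. Di Nardo and I. Oliva, *A new family of time-space harmonic polynomials with respect to Lévy processes*, arXiv:1108.0788 (2011).
4. M. Fukasawa and K. Matsushita, *Realized cumulants for martingales*, arXiv:2010.08293 (2020).
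5. M. Rösler and M. Voit, *Dunkl theory, convolution algebras, and related Markov processes*, arXiv:2609.26394 (2026).
6. K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
7. A. Sengupta, *Time-space harmonic polynomials for continuous-time processes and an extension*, J. Theoret. Probab. 13 (2000), 951–976.
8. J. L. Solé and F. Utzet, *Time–space harmonic polynomials relative to a Lévy process*, Bernoulli 14 (2008), 1–13. arXiv:0803.0829.
9. J. L. Solé and F. Utzet, *A family of martingales generated by a process with independent increments*, Theory Stoch. Process. 14(30), no. 2 (2008), 139–144. arXiv:0711.2879.
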